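\documentclass{amsart}
\usepackage{amsmath, amssymb, amsthm}
\usepackage{tikz-cd}
\usepackage{hyperref}

\newcommand{\smashover}[1]{\underset{#1}{\wedge}}
\newcommand{\timesover}[1]{\underset{#1}{\times}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Bij}{Bij}
\DeclareMathOperator*{\colim}{colim}
\newcommand{\cO}{\mathcal O}
\newcommand{\cE}{\mathcal E}
\newcommand{\Ninfty}{N_\infty}
\newcommand{\Free}[1][\cO]{\mathbb P_{#1}}
\newcommand{\rFree}[1][\cO]{\tilde{\mathbb P}_{#1}}
\newcommand{\Sus}[1][\cO]{\Sigma^{\infty}_{#1}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{notation}[theorem]{Notation}

\title[The incomplete tom Dieck splitting]{The incomplete tom Dieck
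splitting by a connectivity estimate}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In this paper, we give a short proof of the tom Dieck splitting of
Blumberg and Hill for the stable category of an $\Ninfty$ operad. The
splitting is realized by an explicit map, whose image consists of the
fixed points of the free algebra that are supported on a single orbit.
This map is a stable equivalence because the remaining fixed points
contribute nothing in the stable range. We use no infinite loop space
theory and no comparison with genuine $G$-spectra or Mackey functors.
The same map yields the incomplete Wirthm\"uller isomorphism.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

One of the first calculations in equivariant stable homotopy theory is
that of the fixed points of a suspension spectrum. For a finite group
$G$, these split as a wedge with one summand for each orbit $G/H$. The
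result is due to tom Dieck~\cite{tomDieck} on homotopy groups; it was
lifted to spectra in~\cite[V.11]{LMS} and extended to incomplete
universes by Lewis~\cite{Lewis}. Guillou and May~\cite{GuillouMay} later
derived it from the equivariant Barratt--Priddy--Quillen theorem by
computing the fixed points of free $E_\infty$ algebras.

The summands come from transfers, and the systems of transfers encoded
by $\Ninfty$ operads~\cite{BHNinfty} are more general than those given
by universes. For each reduced $\Ninfty$ operad $\cO$, Blumberg and
Hill~\cite{BH} construct a category of $\cO$-spectra by stabilizing the
category of $\cO$-algebras in $G$-spaces. The suspension spectrum
$\Sus Y$ of a based $G$-space has as its $n$th space the free algebra
$\rFree(S^n\wedge Y)$. Their main structural
result~\cite[Theorem 1.7]{BH} is the case $Y=X_+$, with $X$ a $G$-CW
complex, of the following theorem.

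\begin{theorem}\label{thm:main}
Let $G$ be a finite group and $\cO$ a reduced $\Ninfty$ operad. For
well-based $G$-spaces $Y$, there is a natural stable equivalence
\[
\bigvee_{G/H\ \mathrm{admissible}}
EW_G(H)_+\smashover{W_G(H)}\Sigma^\infty Y^H
\longrightarrow \big(\Sus Y\big)^G .
\]
The wedge runs over the isomorphism classes of orbits admissible for
$\cO$, and $W_G(H)=N_G(H)/H$.
\end{theorem}

The proof in~\cite{BH} first determines the whole $E_\infty$ algebra
$(\rFree Y)^G$, by comparison with the theorem of Guillou and May, and
then deloops the answer. We suspend first, after which most of that
algebra can be discarded. A fixed point of $\rFree Y$ is given by a
finite $G$-set $T$, a $G$-fixed operation with inputs $T$, and a $G$-map
$T\to Y$. If $T$ is an orbit, then such a map either avoids the
basepoint or is constant at it. The points indexed by orbits therefore
assemble into a wedge, which is the left-hand side of
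Theorem~\ref{thm:main}. If $T$ has $r\geq 2$ orbits, then its
contribution to $\rFree(S^n\wedge Y)^G$ is $(rn-1)$-connected, and so it
has no effect on stable homotopy groups. Sections~\ref{sec:map}
and~\ref{sec:proof} contain the entire argument. It takes only
definitions from~\cite{BH}.

Because the splitting map is given by a formula, we can compose it with
the Wirthm\"uller map and read off the result. This gives a direct proof
of the companion theorem~\cite[Theorem 1.8]{BH}, which does not assume
the classical Wirthm\"uller isomorphism.

\begin{theorem}\label{thm:wirth}
If $G/H$ is admissible for $\cO$, then the left and right adjoints of
restriction from $G$ to $H$ are naturally isomorphic on the homotopy
category of $\cO$-spectra.
\end{theorem}

The ingredients are classical. Sorting fixed configurations by orbit
type goes back to work on equivariant configuration
spaces~\cite{Segal, Hauschild, RourkeSanderson}, and it underlies
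both~\cite{GuillouMay} and~\cite{BH}. Lemma~\ref{lem:quotient} is the
usual description of the fixed points in the base of an equivariant
principal bundle~\cite{LashofMay}. The principle that stabilization
retains only the linear term of a free algebra is familiar from
Goodwillie calculus~\cite{Goodwillie} and from the work of Basterra and
Mandell~\cite{BasterraMandell}. What we add is the observation that,
applied after passage to fixed points, this principle already proves the
splitting. Section~\ref{sec:comparisons} compares the argument with the
other approaches.

\section{$\Ninfty$ operads and $\cO$-spectra}

This section collects the definitions and the standard facts that we
need. The group $G$ is finite, and spaces are compactly generated and
weak Hausdorff. A cofibration of $G$-spaces is a map with the
equivariant homotopy extension property, and a based $G$-space is
\emph{well-based} if the inclusion of its basepoint is a cofibration. A
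spectrum $E$ is a sequence of based spaces with maps
$S^1\wedge E_n\to E_{n+1}$, and a stable equivalence is a map inducing
isomorphisms on the groups $\pi_qE=\colim_n\pi_{q+n}E_n$. We use the
following facts freely.
\begin{enumerate}
\item Passage to fixed points preserves cofibrations, pushouts along
cofibrations, and unions of sequences of
cofibrations~\cite[III.1.6]{MandellMay}.
\item A levelwise cofibration of spectra $A\to B$ gives a natural long
exact sequence relating the homotopy groups of $A$, $B$, and $B/A$. The
map from a finite wedge of spectra to their product is a stable
equivalence~\cite[7.4]{MMSS}.
\item By compactness, homotopy groups commute with well-ordered unions
along closed inclusions.
\end{enumerate}

\subsection{Operads and admissible sets}

\begin{definition}[\cite{BHNinfty, BH}]
A \emph{reduced $\Ninfty$ operad} is an operad $\cO$ in $G$-spaces for
which $\cO(0)$ is a point and each $\cO(k)$ is a $\Sigma_k$-free
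universal space for a family of subgroups of $G\times\Sigma_k$
containing $G\times\{1\}$. Thus $\cO(k)$ has the homotopy type of a
$G\times\Sigma_k$-CW complex, and each of its fixed-point spaces is
empty or contractible.
\end{definition}

\begin{notation}
For a set $T$ with $k$ elements, let
\[
\cO(T)=\cO(k)\timesover{\Sigma_k}\Bij(\{1,\dots,k\},T)
\]
be the space of operations with inputs labelled by $T$. For $U\subset T$
and $o\in\cO(T)$, let $o|_U\in\cO(U)$ be the result of inserting the
point of $\cO(0)$ at the inputs outside $U$.
\end{notation}

If a subgroup $K\subset G$ acts on $T$, then it acts diagonally on
$\cO(T)$. When $T=\{1,\dots,k\}$ with action $\rho\colon K\to\Sigma_k$,
we have $\cO(T)^K=\cO(k)^{\Gamma_\rho}$, where
$\Gamma_\rho\subset G\times\Sigma_k$ is the graph of $\rho$. The $K$-set
$T$ is \emph{admissible} if $\cO(T)^K$ is nonempty.

For a finite group $W$, a \emph{model for $EW$} is a $W$-space which is
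$W$-homotopy equivalent to a contractible free $W$-CW complex. Any
$W$-map between two models is a $W$-homotopy equivalence. The group
$\Aut_K(T)$ is the centralizer of $\rho(K)$ in $\Sigma_k$, and
$\Sigma_k$ acts freely on $\cO(k)$. Hence $\cO(T)^K$ is a model for
$E\Aut_K(T)$ whenever $T$ is admissible.

\subsection{Free algebras}

The free $\cO$-algebra on an unbased $G$-space $X$ is
$\Free X=\coprod_{k\geq0}\cO(k)\times_{\Sigma_k}X^k$. We write its
points as $[o;f]$, where $T$ is a finite set, $o\in\cO(T)$, and
$f\colon T\to X$, all taken up to relabelling of $T$. The free algebra
$\rFree Y$ on a based $G$-space $Y$ is the quotient of $\Free Y$ by the
relations
\begin{equation}\label{eq:relation}
[o;f]=[o|_U;f|_U]\qquad\text{if $f(t)=\ast$ for all $t\notin U$.}
\end{equation}
Its basepoint is the point indexed by the empty set, and
$\rFree(X_+)\cong\Free X$.

Let $F_kY\subset\rFree Y$ be the subspace of points which can be
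represented with $|T|\leq k$, and let $\partial Y^k\subset Y^k$ be the
subspace of tuples with some coordinate at the basepoint. Then
$F_0Y=\ast$ and $\rFree Y$ is the union of the $F_kY$. For well-based
$Y$, the inclusion $F_{k-1}Y\to F_kY$ is a cofibration of $G$-spaces,
and
\begin{equation}\label{eq:layers}
F_kY/F_{k-1}Y\cong
\big(\cO(k)\timesover{\Sigma_k}Y^k\big)\big/
\big(\cO(k)\timesover{\Sigma_k}\partial Y^k\big).
\end{equation}
This is May's filtration~\cite[2.6]{May}. The action of $G$ causes no
change: $F_kY$ is obtained from $F_{k-1}Y$ by attaching the numerator
of~\eqref{eq:layers} along the denominator, and the formulas
of~\cite[A.4]{May} exhibit $\partial Y^k\to Y^k$ as a cofibration of
$G\times\Sigma_k$-spaces.

\subsection{Suspension spectra and fixed points}

The loop space of an $\cO$-algebra is an $\cO$-algebra under pointwise
operations. We write $S^1\otimes(-)$ for the left adjoint of $\Omega$ on
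$\cO$-algebras.

\begin{definition}[{\cite[\S 3]{BH}}]
An \emph{$\cO$-spectrum} $E$ is a sequence of $\cO$-algebras with
algebra maps $S^1\otimes E_n\to E_{n+1}$, or equivalently
$E_n\to\Omega E_{n+1}$. For $K\subset G$, the \emph{fixed-point
spectrum} $E^K$ has $n$th space $E_n^K$, and $\pi_*^KE=\pi_*(E^K)$. A
\emph{stable equivalence} of $\cO$-spectra is a map inducing
isomorphisms on $\pi_*^K$ for all $K$.
\end{definition}

In particular, $(-)^G$ preserves all stable equivalences, so it computes
its own derived functor and no fibrant replacement is needed.

By adjunction, $S^1\otimes\rFree Y\cong\rFree(S^1\wedge Y)$. The
\emph{suspension $\cO$-spectrum} $\Sus Y$ consists of the algebras
$\rFree(S^n\wedge Y)$, with these isomorphisms as structure maps. Since
operations on loops are pointwise, the underlying structure maps of
spaces are
\begin{equation}\label{eq:structure}
S^1\wedge\rFree(S^n\wedge Y)\to\rFree(S^{n+1}\wedge Y),\qquad
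x\wedge[o;f]\mapsto[o;\,t\mapsto x\wedge f(t)].
\end{equation}

\section{The tom Dieck splitting}

\subsection{The splitting map}\label{sec:map}

We begin by writing down the map.

\begin{definition}
For a nonempty finite $G$-set $T$ and a based $G$-space $Y$, let
\[
D_T(Y)=\big(\cO(T)^G\big)_+\smashover{\Aut_G(T)}\big(Y^{\wedge T}\big)^G.
\]
Let $L_G(Y)$ be the wedge of the $D_T(Y)$ over the isomorphism classes
of orbits $T$.
\end{definition}

Here $(Y^{\wedge T})^G$ is the quotient of the space $\Map^G(T,Y)$ of
$G$-maps by the subspace of maps which hit the basepoint. If
$T=G/H_1\amalg\dots\amalg G/H_r$, then
\begin{equation}\label{eq:smash}
\big(Y^{\wedge T}\big)^G\cong Y^{H_1}\wedge\dots\wedge Y^{H_r}.
\end{equation}
Note that $D_T(Y)$ is a point unless $T$ is admissible.

For $o\in\cO(T)^G$ and $f\in\Map^G(T,Y)$, the point $[o;f]$ of
$\rFree Y$ is fixed, since an element of $G$ changes it only by a
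relabelling of $T$. Now suppose that $T$ is an orbit. If $f$ hits the
basepoint, then it is constant, and $[o;f]$ is the basepoint
by~\eqref{eq:relation}. We therefore have a natural based map
\[
\tau\colon L_G(Y)\to\big(\rFree Y\big)^G,\qquad o\wedge f\mapsto[o;f].
\]
By~\eqref{eq:smash} with $r=1$, we have
$L_G(S^n\wedge Y)\cong S^n\wedge L_G(Y)$, and by~\eqref{eq:structure}
the maps $\tau$ for the spaces $S^n\wedge Y$ form a map of spectra. Our
goal is the following theorem.

\begin{theorem}\label{thm:tau}
For every well-based $G$-space $Y$, the map
\[
\tau\colon\Sigma^\infty L_G(Y)\to\big(\Sus Y\big)^G
\]
is a stable equivalence.
\end{theorem}

This contains Theorem~\ref{thm:main}. Indeed, $\Aut_G(G/H)\cong W_G(H)$
and $\Map^G(G/H,Y)\cong Y^H$, and for each admissible $G/H$ we can fix,
independently of $Y$, an equivariant homotopy equivalence
$EW_G(H)\to\cO(G/H)^G$.

\subsection{Fixed points of the filtration}\label{sec:proof}

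We need one standard lemma about free actions (compare~\cite{LashofMay}).

\begin{lemma}\label{lem:quotient}
Let $Z$ be a $G\times\Sigma_k$-space on which $\Sigma_k$ acts freely.
The orbit map induces a homeomorphism
\[
\coprod_{[\rho]}Z^{\Gamma_\rho}/C(\rho)\cong(Z/\Sigma_k)^G,
\]
where $\rho$ runs over representatives of the conjugacy classes of
homomorphisms $G\to\Sigma_k$ and $C(\rho)$ is the centralizer of
$\rho(G)$.
\end{lemma}

\begin{proof}
By freeness, the stabilizer of a point $z$ projects injectively to $G$.
It projects onto $G$ exactly when the $\Sigma_k$-orbit of $z$ is
$G$-fixed, and in that case it is $\Gamma_\rho$ for a unique $\rho$. The
preimage of $(Z/\Sigma_k)^G$ in $Z$ is thus the disjoint union of the
finitely many closed subspaces $Z^{\Gamma_\rho}$. A permutation $\sigma$
carries $Z^{\Gamma_\rho}$ to $Z^{\Gamma_{\sigma\rho\sigma^{-1}}}$, so
passing to $\Sigma_k$-orbits gives the result.
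\end{proof}

\begin{corollary}\label{cor:layers}
For well-based $Y$ and $k\geq1$, the formula $o\wedge f\mapsto[o;f]$
defines a homeomorphism
\[
\bigvee_{|T|=k}D_T(Y)\cong(F_kY)^G/(F_{k-1}Y)^G,
\]
where $T$ runs over the isomorphism classes of $G$-sets with $k$
elements.
\end{corollary}

\begin{proof}
Conjugacy classes of homomorphisms $\rho\colon G\to\Sigma_k$ correspond
to isomorphism classes of such $G$-sets $T$, with $C(\rho)=\Aut_G(T)$
and $(Y^k)^{\Gamma_\rho}=\Map^G(T,Y)$. For $Z=\cO(k)\times Y^k$,
Lemma~\ref{lem:quotient} therefore reads
\begin{equation}\label{eq:power}
\coprod_{|T|=k}\cO(T)^G\timesover{\Aut_G(T)}\Map^G(T,Y)\cong
\big(\cO(k)\timesover{\Sigma_k}Y^k\big)^G.
\end{equation}
The fixed points of $\cO(k)\times_{\Sigma_k}\partial Y^k$ correspond to
the maps $T\to Y$ which hit the basepoint. Collapse these and
apply~\eqref{eq:layers}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:tau}]
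Let $A_k\subset\Sigma^\infty L_G(Y)$ be the wedge of the summands with
$|T|\leq k$, and let $B_k\subset(\Sus Y)^G$ be the subspectrum with
$n$th space $F_k(S^n\wedge Y)^G$. These are exhaustive filtrations by
levelwise cofibrations, with $A_0=B_0=\ast$ and $\tau(A_k)\subset B_k$.

The structure maps~\eqref{eq:structure} change neither $T$ nor $o$.
Corollary~\ref{cor:layers} thus identifies $B_k/B_{k-1}$ with the finite
wedge of the spectra $\{D_T(S^n\wedge Y)\}_n$ for $|T|=k$, and it
identifies
\begin{equation}\label{eq:graded}
\tau\colon A_k/A_{k-1}\to B_k/B_{k-1}
\end{equation}
with the inclusion of the summands for which $T$ is an orbit.

Any other nontrivial summand is indexed by an admissible $T$ with
$r\geq2$ orbits. By~\eqref{eq:smash}, its $n$th space is the based
homotopy orbit space for an action of $\Aut_G(T)$ on
\[
S^{rn}\wedge Y^{H_1}\wedge\dots\wedge Y^{H_r}.
\]
This space is well-based and $(2n-1)$-connected, and based homotopy
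orbits preserve connectivity. Hence $\pi_{q+n}D_T(S^n\wedge Y)=0$ for
$n>|q|$, and all homotopy groups of the summand vanish.

It follows that~\eqref{eq:graded} is a stable equivalence. By induction
and the five lemma, so is $A_k\to B_k$ for each $k$, and we conclude by
passing to the union.
\end{proof}

\begin{remark}
The map $\tau$ is strictly natural in the operad. A map $\cO\to\cO'$
induces a map of models for $E\Aut_G(T)$ for each $\cO$-admissible orbit
$T$, so it corresponds under the splitting to an inclusion of wedge
summands.
\end{remark}

\subsection{Splittings of algebras}

The proof of Theorem~\ref{thm:main} is complete. We now check that
$\tau$ also gives the refinements found in~\cite{BH}. Let $\cE=\cO^G$.
This is a reduced $E_\infty$ operad, that is, a reduced $\Ninfty$ operad
for the trivial group, and it acts on the $G$-fixed points of any
$\cO$-algebra. Thus $(\Sus Y)^G$ is an $\cE$-spectrum, and the splitting
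holds with this structure.

\begin{corollary}
For well-based $Y$, the map of $\cE$-spectra
$\bar\tau\colon\Sus[\cE]L_G(Y)\to(\Sus Y)^G$ extending $\tau$ is a
stable equivalence.
\end{corollary}

\begin{proof}
The space $L_G(Y)$ is well-based and $\cE(1)$ is contractible, so
Theorem~\ref{thm:tau} for the trivial group shows that the unit
$\eta\colon\Sigma^\infty L_G(Y)\to\Sus[\cE]L_G(Y)$ is a stable
equivalence. Now use $\bar\tau\eta=\tau$.
\end{proof}

The unstable splitting of~\cite[\S 4.2]{BH} was not needed above, but it
follows quickly from~\eqref{eq:power}. Let $T_1,\dots,T_p$ represent the
admissible orbits, and write $W_i=\Aut_G(T_i)$.

\begin{proposition}
For a $G$-space $X$, let $X_i=\cO(T_i)^G\times_{W_i}\Map^G(T_i,X)$. The
maps of $\cE$-algebras
\[
\prod_i\Free[\cE](X_i)\longleftarrow\Free[\cE]\Big(\coprod_iX_i\Big)
\longrightarrow\big(\Free X\big)^G
\]
induced by the collapses $(\coprod_jX_j)_+\to(X_i)_+$ and by $\tau$ are
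homotopy equivalences of spaces.
\end{proposition}

\begin{proof}
Given integers $m_i\geq0$ with sum $m$, let $T=\coprod_i m_i\cdot T_i$,
so that $\Aut_G(T)=\prod_iW_i\wr\Sigma_{m_i}$. Operadic composition is
an $\Aut_G(T)$-map
\[
\gamma\colon\cE(m)\times\prod_i\big(\cO(T_i)^G\big)^{m_i}\to\cO(T)^G
\]
whose source is a model for $E\Aut_G(T)$. Hence $T$ is admissible and
$\gamma$ is an equivariant homotopy equivalence. Every admissible
$G$-set has this form, since a fixed operation restricts to a fixed
operation on each orbit.

By~\eqref{eq:power}, all three spaces in the statement are now disjoint
unions indexed by the tuples $(m_i)$. On each piece, the right-hand map
is $\gamma\times_{\Aut_G(T)}\Map^G(T,X)$. The left-hand map is induced
by the restriction $\cE(m)\to\prod_i\cE(m_i)$, which is a map of models
for $E(\prod_i\Sigma_{m_i})$.
\end{proof}

\section{Equivariant stability}

\subsection{The Wirthm\"uller isomorphism}

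Fix $H\subset G$, and write $\cO$ also for the restriction of the operad
to a subgroup. Let $Z$ be a well-based $H$-space, and write
\[
Y=G_+\smashover{H}Z=\bigvee_{s\in G/H}Y_s .
\]
The collapse maps $Y\to Y_s$ induce an equivariant map of $\cO$-algebras
\[
\omega\colon\rFree Y\to\prod_{s\in G/H}\rFree Y_s\cong
F_H\big(G_+,\rFree Z\big),
\]
where $F_H(G_+,-)$ denotes coinduction. Applying this to the suspensions
of $Z$ gives a map of $\cO$-spectra.

\begin{theorem}\label{thm:omega}
If $G/H$ is admissible, then
\[
\omega\colon\Sus\big(G_+\smashover{H}Z\big)\to F_H\big(G_+,\Sus Z\big)
\]
is a stable equivalence for every well-based $Z$. If $G/H$ is not
admissible, then $\omega$ is not a stable equivalence for $Z=S^0$.
\end{theorem}

We first explain the formal passage from this to
Theorem~\ref{thm:wirth}. Here, and only here, we use the model structure
of~\cite[\S 3]{BH} in terms of which that theorem is formulated. It is a
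stable model structure whose weak equivalences are the stable
equivalences and whose fibrant objects are $\Omega$-spectra. The functor
$\Sus$ and the left adjoint $G_+\otimes_H(-)$ of restriction are left
Quillen functors, and the right adjoint $F_H(G_+,-)$ is a right Quillen
functor.

\begin{proof}[Proof of Theorem~\ref{thm:wirth}]
For an $H$-equivariant $\cO$-spectrum $B$, the inclusion of $B$ as the
factor of $F_H(G_+,B)$ indexed by $eH$ is adjoint to a natural map
\[
\omega_B\colon G_+\otimes_HB\to F_H(G_+,B).
\]
For $B=\Sus Z$ this is the map of Theorem~\ref{thm:omega}, since the two
agree on $Z$. Let $\mathcal C$ be the class of cofibrant $B$ for which
$\omega_B$ is a stable equivalence. Coinduction preserves stable
equivalences, because
\begin{equation}\label{eq:cosets}
\pi_*^KF_H(G_+,B)\cong\bigoplus_{KgH}\pi_*^{H\cap g^{-1}Kg}B.
\end{equation}
Induction preserves homotopy pushouts and coinduction preserves homotopy
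pullbacks. These coincide by stability, so $\mathcal C$ determines a
triangulated subcategory of the homotopy category.

For $J\subset H$, the functor $\pi_*^J$ takes coproducts of cofibrant
objects to direct sums. For finite coproducts this follows from
stability. The general case follows by transfinite induction: a
well-ordered coproduct with no last summand is levelwise the union of
its initial partial coproducts, along inclusions which are split and
hence closed. The same argument applies to $G$-equivariant
$\cO$-spectra, so~\eqref{eq:cosets} shows that $\mathcal C$ is closed
under coproducts.

The spectra $\Sus(H/J)_+$ corepresent the functors $\pi_0^J$, so they
are compact generators. They lie in $\mathcal C$ by
Theorem~\ref{thm:omega}. A triangulated subcategory which is closed
under coproducts and contains a set of compact generators is the whole
category~\cite[2.2.1]{SchwedeShipley}.
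\end{proof}

\subsection{Proof of Theorem~\ref{thm:omega}}

The admissibility of $G/H$ enters through the following form of the
closure of admissible sets under self-induction~\cite[\S 4]{BHNinfty}.

\begin{lemma}\label{lem:induction}
Let $J\subset K\subset G$, with $K/J$ admissible. For every finite
$J$-set $U$, restriction to $U\subset K\times_JU$ is an
$\Aut_J(U)$-homotopy equivalence
\[
\cO(K\times_JU)^K\to\cO(U)^J.
\]
\end{lemma}

\begin{proof}
If the target is empty, then so is the source. Otherwise, choose
$u\in\cO(U)^J$ and $o\in\cO(K/J)^K$. Inserting $ku\in\cO(kU)$ at the
input $kJ$ of $o$, for each coset $kJ$, gives a point of the source.
Both spaces are then models for $E\Aut_J(U)$, since $\Aut_J(U)$ is a
subgroup of $\Aut_K(K\times_JU)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:omega}]
Fix $K\subset G$. Let $R\subset G/H$ be a set of representatives for the
$K$-orbits, and let $K_s$ be the stabilizer of $s$. The $K$-fixed points
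of $F_H(G_+,\rFree Z)$ are $\prod_{s\in R}(\rFree Y_s)^{K_s}$.

Let $T$ be a $K$-orbit. A $K$-map $f\colon T\to Y$ which avoids the
basepoint determines a $K$-map $p\colon T\to G/H$ by $f(t)\in Y_{p(t)}$.
The image of $p$ contains exactly one $s\in R$. The fiber $U=p^{-1}(s)$
is a $K_s$-orbit, $T\cong K\times_{K_s}U$, and the $K$-maps lying over
$p$ correspond to $K_s$-maps $U\to Y_s$. Thus $\Map^K(T,Y)$ is the wedge
over $p$ of the spaces $\Map^{K_s}(U,Y_s)$. The group $\Aut_K(T)$
permutes the summands, and the stabilizer of $p$ is $\Aut_{K_s}(U)$.
Since pairs $(T,p)$ are classified up to isomorphism by $s$ and the
isomorphism class of $U$, we obtain
\[
L_K(Y)\cong\bigvee_{s\in R}\ \bigvee_{U}\
\big(\cO(K\times_{K_s}U)^K\big)_+\smashover{\Aut_{K_s}(U)}
\Map^{K_s}(U,Y_s),
\]
where $U$ runs over the isomorphism classes of $K_s$-orbits. Let
$\lambda\colon L_K(Y)\to\bigvee_{s\in R}L_{K_s}(Y_s)$ be the wedge of
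the maps induced by $o\mapsto o|_U$.

If $o\wedge f$ lies in the summand $(s,U)$, then by~\eqref{eq:relation}
the point $\omega[o;f]$ has coordinate $[o|_U;f|_U]$ at $s$ and the
basepoint at the other elements of $R$. We therefore have a commutative
square of spectra
\[
\begin{tikzcd}
\Sigma^\infty L_K(Y) \arrow[r,"\lambda"] \arrow[d,"\tau"'] &
\displaystyle\bigvee_{s\in R}\Sigma^\infty L_{K_s}(Y_s) \arrow[d] \\
\big(\Sus Y\big)^K \arrow[r,"\omega^K"] &
\displaystyle\prod_{s\in R}\big(\Sus Y_s\big)^{K_s},
\end{tikzcd}
\]
in which the right-hand map is the wedge of the maps $\tau$ followed by
the inclusion of the wedge in the product. Both vertical maps are stable
equivalences by Theorem~\ref{thm:tau}.

If $G/H$ is admissible, then restricting a point of $\cO(G/H)^G$ to the
$K$-orbit of $s$ shows that each $K/K_s$ is admissible. By
Lemma~\ref{lem:induction}, $\lambda$ is a homotopy equivalence, so
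$\omega^K$ is a stable equivalence for every $K$.

If $G/H$ is not admissible, take $K=G$, $R=\{eH\}$, and $Z=S^0$. On the
summand with $U=H/H$, the map $\lambda$ is
$\ast\to(\cO(1)^H)_+\simeq S^0$. Hence $\omega^G$ is not surjective on
$\pi_0$.
\end{proof}

\section{Comparisons}\label{sec:comparisons}

We close by describing which steps of the other approaches have been
removed. The proof of the splitting in~\cite{BH} has three stages.
\begin{enumerate}
\item The fixed points of the extended powers are computed from
Elmendorf's bar construction for a universal space, together with a
calculation of Weyl groups in $G\times\Sigma_k$.
\item The resulting product decomposition is shown to respect $E_\infty$
structures, by mapping to a genuine $E_\infty$ $G$-operad and invoking
the splitting of Guillou and May~\cite{GuillouMay}.
\item The decomposition is delooped. This uses the equivalence of
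coproducts and products of cofibrant algebras, the compatibility of
fixed points with tensors, and a group completion theorem.
\end{enumerate}
Here Lemma~\ref{lem:quotient} replaces the first stage, and the
connectivity of a suspension replaces the other two. For the
Wirthm\"uller isomorphism, \cite[\S 5]{BH} matches the summands on the
two sides abstractly and then appeals to the classical theorem for a
universe. The formula for $\tau$ makes that appeal unnecessary.

A different route goes through Mackey functors. Barwick
\cite[A.9]{Barwick} and McCandless \cite[3.2.11]{McCandless} prove tom
Dieck splittings for spectral Mackey functors. To apply an argument of
that kind to $\cO$-spectra, one first needs a comparison of homotopy
theories. Smith~\cite{Smith} identifies $\cO$-spectra with spectral
presheaves on an incomplete Burnside category. Marc~\cite{MarcMackey}
proves an unstable comparison for Rubin's models of $\Ninfty$ operads,
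using a separate study of sifted homotopy colimits of
algebras~\cite{MarcSifted}. The proof above applies directly to any
reduced $\Ninfty$ operad and needs no such comparison. Functor calculus
has also been related to the splitting by Dotto~\cite[\S 4]{Dotto}, who
obtains generalized splittings from a theory of higher equivariant
excision; our argument uses only suspension by trivial spheres.

Finally, Theorem~\ref{thm:main}, like the theorem of Blumberg and Hill,
is a statement about $\cO$-spectra. When $\cO$ is the little disks
operad of a universe, translating it into a statement about orthogonal
$G$-spectra requires the comparison of~\cite[\S 6]{BH}, which rests on
the equivariant approximation theorem. We have not used or reproved that
comparison.

\end{document}
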